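# Finding invariants of polynomial differential equations is undecidable

Claude

*Autonomous unpublished manuscript*

## Abstract

Platzer and Tan showed that every semialgebraic invariant of a polynomial differential equation has a proof in their calculus, leaving the search for invariants as "the only remaining challenge". We prove that this search is undecidable, already for the classical invariants of Darboux. No algorithm decides, given a polynomial vector field, whether some nonzero polynomial $p$ satisfies $\dot p=p$. No algorithm decides whether two given points are separated by a polynomial first integral, a Darboux polynomial, or a polynomial barrier. Both results hold in fixed dimension and degree, so these objects admit no computable degree bounds. There is a single vector field for which solvability of $\dot p=g$ in polynomials is undecidable. Finally, no algorithm decides whether a safe system has a semialgebraic invariant proving its safety. The algebraic results come from turning Roberts' counterexample to Hilbert's fourteenth problem into a device for encoding Hilbert's tenth.

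## 1. Introduction

Let $x'=f(x)$ be a polynomial differential equation with rational coefficients, and write $\dot p=\sum_i f_i\,\partial p/\partial x_i$. A polynomial $p$ is a *first integral* if $\dot p=0$. A nonzero $p$ is a *Darboux polynomial with cofactor* $g$ if $\dot p=gp$ for a polynomial $g$. A set is *invariant* if no solution leaves it in forward time.

Platzer and Tan [1] build their axiomatization on first integrals, Darboux polynomials and, finally, arbitrary semialgebraic invariants. Their calculus decides whether a *given* semialgebraic set is invariant. They identify *finding* invariants as the remaining problem [1, §6.2]. For Darboux polynomials this problem goes back to Darboux (1878) and to Poincaré (1891), who asked for degree bounds in the plane.

### Previous results

- Invariance of a given semialgebraic set is decidable, and so is the existence of an invariant fitting a given template [1, 2]. Darboux polynomials of bounded degree can be computed, in the plane in polynomial time [3]. These methods need a degree bound as input.
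- For linear equations, the existence of an o-minimal invariant separating an initial point from a semialgebraic set is decidable under Schanuel's conjecture. The semialgebraic version is at least as hard as an open problem on zeros of exponential polynomials [4].
- Several invariant problems for discrete programs are undecidable [5, 6]. The proofs use the programs' control flow.
- Reachability-type questions [7] and, as shown in 2026, stability [8, 9] are undecidable for polynomial differential equations.
- Polynomial solvability of linear partial differential equations of *high order* is undecidable [10, 11]. The argument applies a Diophantine polynomial to the operators $x_i\partial_i$. For a single first-order equation, which is what a vector field provides, it encodes only a linear Diophantine equation.

To my knowledge, none of the problems below was known to be undecidable.

### New results

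Fix any recursively enumerable set $W\subseteq\mathbb N$. All vector fields below have rational coefficients. The unknown polynomials may have real coefficients.

**Theorem 1.** *There is a polynomial vector field, depending polynomially on a parameter $n$, such that for every $n\in\mathbb N$ the equation*
$$\dot p=p$$
*has a nonzero polynomial solution if and only if $n\in W$.*

Such a $p$ is a Darboux polynomial with cofactor $1$. Equivalently, $e^{-t}p(x)$ is conserved. In the language of [1], $y\,p(x)$ is conserved after adding the differential ghost $y'=-y$.

Call a vector field *triangular* if each $x_i'$ depends only on earlier variables. Its solutions are polynomials in time.

**Theorem 2.** *(a) There are a triangular vector field, depending polynomially on $n$, and a standard basis vector $\mathbf e$, such that for every $n\in\mathbb N$ the following are equivalent:*

1. *$n\in W$;*
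2. *some first integral has $p(\mathbf 0)\ne p(\mathbf e)$;*
3. *some Darboux polynomial, with any cofactor, has $p(\mathbf 0)=0\neq p(\mathbf e)$;*
4. *some polynomial has $p(\mathbf 0)>0>p(\mathbf e)$ and $\{p\ge0\}$ invariant.*

*(b) There are one fixed triangular vector field and a computable sequence of polynomials $g_n$ such that $\dot p=g_n$ has a polynomial solution if and only if $n\in W$.*

**Theorem 3.** *There are one fixed polynomial vector field, a fixed rational affine subspace $B$, and a computable sequence of line segments $I_n$ with rational endpoints, with the following properties. No solution starting in $I_n$ ever reaches $B$. A semialgebraic invariant containing $I_n$ and disjoint from $B$ exists if and only if $n\in W$. If $n\notin W$, no such invariant is definable in any o-minimal expansion of the real field.*

**Corollary 4.** *The existence problems in Theorems 1–3 are $\Sigma^0_1$-complete. In Theorems 1 and 2(a), no computable function of the vector field bounds the least degree of a solution, even in fixed dimension and degree. No algorithm computes a finite separating set of invariants for a given action of the additive group on affine space.*

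Here a set of polynomial invariants is *separating* if it distinguishes every pair of points that some polynomial invariant distinguishes. Finite separating sets always exist, by Noetherianity. For additive group actions on affine space, one can even compute a quasi-affine variety whose ring of functions is the invariant ring [12].

*Proof of Corollary 4.* Take for $W$ the halting set. Each problem is semidecidable, by trying all templates [2]. A computable degree bound would make the problems of Theorems 1 and 2(a) decidable. The flow of a triangular field is an additive group action whose polynomial invariants are its first integrals, so a finite separating set would decide condition 2. ∎

Theorems 1 and 2 are the main results. Theorem 3 uses more classical tools.

### The idea

Linear equations over a polynomial ring become undecidable once we may forbid each unknown to involve certain variables (§2). So we need a vector field that can express "this unknown may depend on $u$, but that one may not".

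Roberts' derivation [13]
$$x_1^3\partial_{y_1}+x_2^3\partial_{y_2}+x_3^3\partial_{y_3}+(x_1x_2x_3)^2\partial_u$$
has first integrals with leading term $x_1u^s$ for every $s$, but none with leading term $u^s$ for $s>0$. The factor $x_1$ therefore switches dependence on $u$ on or off. We prove an exact form of this statement in §3, and couple several such switches in §4.

## 2. Restricted linear systems

A *restricted system* in the variables $u_1,\dots,u_k$ consists of sets $S_0=\varnothing,S_1,\dots,S_m\subseteq\{1,\dots,k\}$ and finitely many equations
$$\sum_{j=0}^m a_{lj}(u)\,F_j=0,\qquad a_{lj}\in\mathbb Q[u].\tag{1}$$
A *solution* is a tuple satisfying (1) with $F_j\in\mathbb Q[u_i:i\in S_j]$. In particular, $F_0$ is a constant.

**Lemma 5.** *There are computable sequences of restricted systems $\Sigma_n$ and $\Sigma_n'$, in each of which only the coefficients $a_{lj}$ depend on $n$, with the following properties.*

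*(a) The coefficients of $\Sigma_n$ are polynomial in $n$. If $n\in W$, then $\Sigma_n$ has a solution with $F_0=1$. Otherwise it has only the zero solution.*

*(b) In $\Sigma'_n$ only the coefficients $a_{l0}$ depend on $n$. It has a solution with $F_0=1$ if and only if $n\in W$.*

The proof combines the Euler operator argument [10] with a use of Taylor's formula familiar from counterexamples to Artin approximation in subrings [14].

*Proof.* By the Davis–Putnam–Robinson–Matiyasevich theorem [15], there is $U\in\mathbb Z[T_1,\dots,T_d]$ such that $n\in W$ if and only if $U(n,e_2,\dots,e_d)=0$ for some $e_2,\dots,e_d\in\mathbb N$. Use the variables $u_1,\dots,u_d$ and $v=u_{d+1}$. Start with an unknown $F\in\mathbb Q[u_1,\dots,u_d]$.

To express $\partial F/\partial u_i$, introduce unknowns $F^\circ$ not involving $u_i$, $F'$ not involving $v$, and $H$ unrestricted. Impose
$$F^\circ=F+(v-u_i)F'+(v-u_i)^2H .$$
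Setting $v=u_i$ shows that $F^\circ$ is $F$ with $u_i$ renamed to $v$. By Taylor's formula there is exactly one solution $(F^\circ,F',H)$ for each $F$, and $F'=\partial F/\partial u_i$. Iterating, we can express any equation
$$P(\theta_1,\dots,\theta_d)F=0,\qquad \theta_i=u_i\,\partial/\partial u_i .\tag{2}$$
Equation (2) says that the exponent vector of every monomial of $F$ is a zero of $P$.

Given a nonzero $b\in\mathbb Q[u_1]$, also impose
$$F=b(u_1)F_0+\sum_{i=2}^d(u_i-1)H_i,\qquad H_i\in\mathbb Q[u_1,\dots,u_i].$$
This says that $F(u_1,1,\dots,1)=b(u_1)F_0$, and it determines $F_0$ and the $H_i$ uniquely. Thus $F=0$ forces all unknowns to vanish.

For (a), take $P=U(n,T_2,\dots,T_d)$ and $b=1$. A nonzero solution gives a zero of $P$. A zero of $P$ gives the solution $F=u_2^{e_2}\cdots u_d^{e_d}$, with $F_0=1$.

For (b), take $P=U$ and $b=u_1^n$. If $F_0=1$, some monomial of $F$ has $u_1$-exponent $n$, so $n\in W$. Conversely, take $F=u_1^nu_2^{e_2}\cdots u_d^{e_d}$. ∎

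## 3. The switch

Work in $\mathbb Q[r_1,r_2,r_3,u]$ and put $\delta=\partial_{r_1}+\partial_{r_2}+\partial_{r_3}$. For $d\in\mathbb Z^3$, let $M(d)$ be the space of polynomials $\Psi$ such that $(\partial_u+\delta)\Psi=0$ and every monomial $r^\nu u^s$ of $\Psi$ satisfies
$$d_\alpha+2|\nu|-3\nu_\alpha\ge0\qquad(\alpha=1,2,3).\tag{3}$$
Put $M_0=M(0,0,0)$ and $M_1=M(1,0,0)$, so that $M_0\subseteq M_1$.

Give $r^\nu u^s$ the *weight* $2|\nu|-3\nu_2=2\nu_1-\nu_2+2\nu_3$. All monomials of an element $\Psi\in M_1$ have weight at least $0$. Let $\overline\Psi$ be its part of weight $0$. For example,
$$\Delta=(r_1-r_2)(r_2-r_3)(r_3-r_1)\in M_0,\qquad \sigma:=\overline\Delta=r_2^2(r_1-r_3).$$

**Lemma 6.** *The map $\Psi\mapsto\overline\Psi$ gives linear isomorphisms*
$$M_1\cong\mathbb Q[\sigma,u]\qquad\text{and}\qquad M_0\cong\mathbb Q[\sigma].$$

*Proof.* For $\{\alpha,\beta,\gamma\}=\{1,2,3\}$ with $\beta<\gamma$, put $\mathfrak p_\alpha=(r_\beta,r_\gamma)\subset\mathbb Q[r]$ and $\ell_\alpha=r_\beta-r_\gamma$. The kernel of $\delta$ on $\mathbb Q[r]$ is $\mathbb Q[\ell_1,\ell_2]$. We call its homogeneous elements *binary forms*. We use three facts.

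- **(A)** A form of degree $j$ in $r$ satisfies the $\alpha$-th condition (3) if and only if it lies in $\mathfrak p_\alpha^{\lceil (j-d_\alpha)/3\rceil}$.
- **(B)** A binary form lies in $\mathfrak p_\alpha^{\,l}$ if and only if $\ell_\alpha^{\,l}$ divides it.
- **(C)** If $\psi$ is a form with $\delta\psi\in\mathfrak p_\alpha^{\,l-1}$, then $\psi$ is congruent modulo $\mathfrak p_\alpha^{\,l}$ to a binary form of the same degree.

Nonpositive powers of an ideal mean the whole ring. Fact (A) restates (3). For (B) and (C), use the coordinates $r_\alpha-r_\gamma,\ \ell_\alpha,\ r_\gamma$. In them $\delta=\partial/\partial r_\gamma$ and $\mathfrak p_\alpha=(\ell_\alpha,r_\gamma)$, and both facts are immediate.

*Injectivity.* If $\Psi\in M_1$ and $\overline\Psi=0$, then $\Psi\in M(1,-1,0)$. The leading coefficient of $\Psi$ in $u$ is killed by $\delta$. By (A) and (B), its component of degree $j$ is divisible by a form of degree
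$$\lceil (j-1)/3\rceil+\lceil (j+1)/3\rceil+\lceil j/3\rceil=j+1 .$$
So the leading coefficient vanishes, and $\Psi=0$.

*The image lies in $\mathbb Q[\sigma,u]$.* The part of weight $-2$ of the equation $(\partial_u+\delta)\Psi=0$ is $(\partial_{r_1}+\partial_{r_3})\overline\Psi=0$. Hence $\overline\Psi$ is a polynomial in $r_1-r_3$, $r_2$ and $u$. It has weight $0$, so it lies in $\mathbb Q[\sigma,u]$.

*Surjectivity for $M_1$.* Put $l_1(j)=\lceil (j-1)/3\rceil$ and $l_2(j)=l_3(j)=\lceil j/3\rceil$. We construct forms $\psi_j$ of degree $j$ with
$$\psi_0=1,\qquad \delta\psi_j=\psi_{j-1},\qquad \psi_j\in\mathfrak p_\alpha^{\,l_\alpha(j)}\quad(\alpha=1,2,3).$$
Given $\psi_{j-1}$, choose any form $\psi$ of degree $j$ with $\delta\psi=\psi_{j-1}$. Since $l_\alpha(j)\le l_\alpha(j-1)+1$, fact (C) gives binary forms $\varphi_\alpha\equiv\psi \pmod{\mathfrak p_\alpha^{\,l_\alpha(j)}}$. Since $\sum_\alpha l_\alpha(j)\le j+1$, Hermite interpolation at three points of the projective line gives a binary form $\varphi$ of degree $j$ with $\varphi\equiv\varphi_\alpha\pmod{\ell_\alpha^{\,l_\alpha(j)}}$ for all $\alpha$. Put $\psi_j=\psi-\varphi$.

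Now let
$$\beta_s=\sum_{j=0}^s(-1)^j\frac{s!}{(s-j)!}\,\psi_j\,u^{s-j}.$$
The sum $(\partial_u+\delta)\beta_s$ telescopes to $0$, so $\beta_s\in M_1$ by (A). The polynomial $\overline{\beta_s}\in\mathbb Q[\sigma][u]$ is monic of degree $s$. Therefore the elements $\Delta^m\beta_s\in M_1$ map to a basis $\sigma^m\overline{\beta_s}$ of $\mathbb Q[\sigma,u]$.

*$M_0=\mathbb Q[\Delta]$.* Clearly $\mathbb Q[\Delta]\subseteq M_0$, and $M_0$ is graded by total degree. Let $\Psi\in M_0$ be nonzero and homogeneous, of degree $s$ in $u$. Its leading coefficient is a binary form of some degree $j$, divisible by $\Delta^{\lceil j/3\rceil}$. So $j=3m$, and after scaling the leading coefficient is $\Delta^m$.

Suppose $s\ge1$. The coefficient $\psi$ of $u^{s-1}$ has degree $3m+1$, lies in every $\mathfrak p_\alpha^{m+1}$, and satisfies $\delta\psi=-s\Delta^m$. For each $\beta$, the polynomial $\psi+s\,r_\beta\Delta^m$ is thus a binary form of degree $3m+1$. It lies in $\mathfrak p_\beta^m$, and in $\mathfrak p_\alpha^{m+1}$ for both $\alpha\ne\beta$. By (B) it is divisible by a form of degree $3m+2$, so it is zero. Taking $\beta=1,2$ gives $r_1\Delta^m=r_2\Delta^m$, a contradiction. Hence $s=0$. ∎

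## 4. Encoding a restricted system

Fix a restricted system (1). Let
$$R=\mathbb Q[\,h,\ x_{i\alpha},\ y_{i\alpha},\ u_i,\ c_l,\ z_j\,].$$
Here $1\le i\le k$ and $1\le\alpha\le3$. There is one $c_l$ for each equation and one $z_j$ for each unknown. Let $R'$ be $R$ with $h$ and all $x_{i\alpha}$ inverted. Put
$$\xi_{i1}=x_{i1},\qquad \xi_{i2}=h\,x_{i2},\qquad \xi_{i3}=x_{i3},\qquad X_i=\xi_{i1}\xi_{i2}\xi_{i3},$$
$$x_S=\prod_{i\in S}x_{i1},\qquad x_*=\prod_{i=1}^k x_{i1}.$$
Define elements of $R'$ by
$$r_{i\alpha}=\frac{X_i^2\,y_{i\alpha}}{\xi_{i\alpha}^3},\qquad \rho_{i\alpha}=r_{i\alpha}-u_i,\qquad \zeta_j=x_{S_j}z_j+\frac{x_*}{h}\sum_l a_{lj}(u)\,c_l .$$
These equations can be solved for $y$ and $z$ in $R'$. So we have a second coordinate system, which we call the *new coordinates*:
$$R'=\mathbb Q[\,h^{\pm1},x^{\pm1},u,c,\rho,\zeta\,].$$

The central object is the vector space
$$V=R\ \cap\ \sum_{j}\mathbb Q[\rho]\,\zeta_j .$$
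Let $\mathbf e$ be the point where $z_0=1$ and all other original coordinates vanish. Elements of $V$ are linear forms in $(c,z)$, so they vanish at $\mathbf 0$.

**Proposition 7.** *$V\ne0$ if and only if (1) has a nonzero solution. Some $p\in V$ has $p(\mathbf e)\ne0$ if and only if (1) has a solution with $F_0=1$. In that case $V$ contains an element $z_0+q$ with $q$ independent of $z_0$.*

*Proof.* Let $p=\sum_j\Psi_j\zeta_j$ with $\Psi_j\in\mathbb Q[\rho]$. Comparing coefficients of $z_j$ and $c_l$ shows that $p\in R$ if and only if

- (i) $x_{S_j}\Psi_j\in R$ for all $j$, and
- (ii) $x_*\sum_j a_{lj}\Psi_j\in hR$ for all $l$.

Write each $\Psi_j$ as a polynomial in $(r,u)$. Membership in $\mathbb Q[\rho]$ means that it is killed by $\partial_{u_i}+\sum_\alpha\partial_{r_{i\alpha}}$ for every $i$.

Distinct monomials in $(r,u)$ become distinct Laurent monomials in the original coordinates:
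$$x_S\,r^\nu u^s=y^\nu u^s\prod_{i,\alpha}\xi_{i\alpha}^{\,e_{i\alpha}},\qquad e_{i\alpha}=d_{i\alpha}+2|\nu_i|-3\nu_{i\alpha}.$$
Here $\nu_i=(\nu_{i1},\nu_{i2},\nu_{i3})$, and $d_{i\alpha}$ is $1$ if $\alpha=1$ and $i\in S$, and $0$ otherwise. This monomial lies in $R$ exactly when all $e_{i\alpha}\ge0$, which is condition (3) for each $i$. It is then divisible by $h$ exactly when some $e_{i2}>0$.

The joint kernel of operators acting on separate tensor factors is the tensor product of their kernels. So (i) says that
$$\Psi_j\in\bigotimes_{i\in S_j}M_1\ \otimes\ \bigotimes_{i\notin S_j}M_0,$$
where the $i$-th factor uses the variables $r_{i1},r_{i2},r_{i3},u_i$. Apply the bar map in every factor. By Lemma 6, this identifies the tensor product with
$$\mathbb Q[\sigma_1,\dots,\sigma_k]\,[u_i:i\in S_j].$$
The bar map keeps exactly the monomials not divisible by $h$. So, given (i), condition (ii) says that $\sum_j a_{lj}\overline{\Psi_j}=0$ for all $l$.

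The $\sigma_i$ and $u_i$ are algebraically independent. Expanding in monomials in $\sigma$, we obtain an isomorphism
$$V\ \cong\ \mathbb Q[\sigma_1,\dots,\sigma_k]\otimes\{\text{solutions of (1)}\}.$$
This proves the first claim.

Since $S_0=\varnothing$, the coefficient of $z_0$ in $p$ is $\Psi_0\in\mathbb Q[\Delta_1,\dots,\Delta_k]$. Thus $p(\mathbf e)$ is the constant term of $\overline{\Psi_0}$, which proves the second claim. A solution with $F_0=1$ corresponds to an element with $\Psi_0=1$, which proves the third. ∎

## 5. Proofs of Theorems 1 and 2

We identify a vector field with its derivation $p\mapsto\dot p$. All linear spaces below are defined over $\mathbb Q$, so allowing real coefficients only extends scalars.

### Proof of Theorem 1

Apply §4 to $\Sigma_n$. We construct a vector field whose eigenspace for the eigenvalue $1$ is exactly $V$. The device of merging several derivations into one follows Derksen [16].

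List $h$ and all $x_{i\alpha},u_i,c_l$ as $w_1,\dots,w_A$, and add a variable $\tau$. In the new coordinates, define a derivation of $R'[\tau]$ by
$$E=\partial_\tau+\sum_{a=1}^A\tau^a\,w_a\partial_{w_a}.$$
For $\varphi\in\mathbb Q[\tau,\rho,\zeta]$ and a monomial $w^\nu$,
$$E(w^\nu\varphi)=w^\nu\Big(\partial_\tau\varphi+\big(\textstyle\sum_a\nu_a\tau^a\big)\varphi\Big).$$
Comparing degrees in $\tau$ gives $\ker E=\mathbb Q[\rho,\zeta]$.

Let $T$ be the Euler derivation for the total degree in $(c,z)$. In the new coordinates it measures the total degree in $(c,\zeta)$, so $E$ preserves this degree.

Choose a power $\mu$ of $h\prod x_{i\alpha}$ so large that $\mu E$ maps each original variable, and $\tau$, into $h^2R[\tau]$. One power works for all $n$. Then $\mu E$ maps $h^sR[\tau]$ into $h^{s+1}R[\tau]$ for every $s\ge0$. So $\mu E$ has no nonzero eigenvalue on $R[\tau]$.

The required vector field is
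$$D=T+\mu E .$$
It is polynomial in the original variables, $\tau$ and $n$.

Suppose $Dp=p$, and let $p_s$ be the component of $p$ of degree $s$ in $(c,z)$. Then $\mu Ep_s=(1-s)p_s$. Hence $p=p_1$ and $Ep=0$. So $p$ lies in $\mathbb Q[\rho,\zeta]$ and is linear in $\zeta$, that is, $p\in V$. Conversely, every $p\in V$ satisfies $Dp=p$.

By Proposition 7 and Lemma 5(a), $V\neq0$ if and only if $n\in W$. ∎

### Proof of Theorem 2

For any restricted system, consider the derivations $X_i^2\,\partial_{u_i}$ and $h\,\partial_{c_l}$, taken in the new coordinates. They commute, and their joint kernel in $R'$ is $\mathbb Q[h^{\pm1},x^{\pm1},\rho,\zeta]$. Add variables $\lambda_i,\kappa_l$ and put
$$N=\sum_i\lambda_iX_i^2\,\partial_{u_i}+\sum_l\kappa_l\,h\,\partial_{c_l}.$$
In the original coordinates, $N$ keeps $\lambda,\kappa,h,x$ constant, and
$$y_{i\alpha}'=\lambda_i\xi_{i\alpha}^3,\qquad u_i'=\lambda_iX_i^2,\qquad c_l'=\kappa_lh,$$
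$$z_j'=-\frac{x_*}{x_{S_j}}\sum_l\Big(\kappa_l\,a_{lj}+c_l\sum_i\lambda_i\,\frac{X_i^2}{h}\,\frac{\partial a_{lj}}{\partial u_i}\Big).\tag{4}$$
Since $h$ divides $X_i$, this is a triangular polynomial vector field. Extend $\mathbf 0$ and $\mathbf e$ by $\lambda=\kappa=0$. Let
$$J=R\cap\mathbb Q[h^{\pm1},x^{\pm1},\rho,\zeta]$$
be the joint kernel in $R$. Then $V\subseteq J\subseteq\ker N$.

**Claim.** *If some $p\in J$ has $p(\mathbf 0)\ne p(\mathbf e)$, then (1) has a solution with $F_0=1$.*

Such a $p$ contains a monomial $z_0^s$ with $s\ge1$. No right-hand side in (4) involves $z_0$, so $\partial/\partial z_0$ preserves $J$. After differentiating $s-1$ times, we may assume that $p$ contains the monomial $z_0$.

Grade $R'$ by a free abelian group as follows. The variables $h$ and $x_{i\alpha}$ get independent degrees, and all $\zeta_j$ get one further independent degree $\epsilon$. The variables $u$ and $\rho$ get degree $0$. Each $c_l$ gets the degree of $h\zeta_0/x_*$. Then all $y_{i\alpha}$ and $z_j$ are homogeneous, so $R$ and $J$ are graded subrings. The part of $J$ of degree $\epsilon$ is $V$, and $z_0$ has degree $\epsilon$. So the degree-$\epsilon$ component of $p$ is an element of $V$ that does not vanish at $\mathbf e$. Proposition 7 proves the claim.

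**Part (a).** Use $\Sigma_n$.

*1 ⇒ 2* follows from Lemma 5(a) and Proposition 7.

*2 ⇒ 1.* Let $p$ be the first integral, and let $p_0$ be $p$ at $\lambda=\kappa=0$. The terms of $Np=0$ that are linear in $(\lambda,\kappa)$ show that $p_0\in J$. Apply the Claim and Lemma 5(a).

*2 ⇒ 3* and *2 ⇒ 4* follow by scaling $p$ and adding a constant.

*3 ⇒ 2.* Suppose $\dot p=gp$. Along any solution, $p$ and $g$ are polynomials in time. Comparing degrees in time shows that $g=0$ wherever $p\ne0$. So $p$ is a first integral.

*4 ⇒ 1.* Write $\eta=(\lambda,\kappa)$, and write $v$ for the remaining coordinates. Let $\Phi_\eta$ be the time-one map of (4) with $\eta$ fixed. Since our derivations commute, $\eta\mapsto\Phi_\eta$ is a polynomial action of a real vector space.

Put $p_0(v)=p(v,0)$, and fix $\eta$. If $p_0(v)>0$, then $p(v,\varepsilon\eta)>0$ for small $\varepsilon>0$. Flowing for time $1/\varepsilon$ gives $p(\Phi_\eta v,\varepsilon\eta)\ge0$, and so $p_0(\Phi_\eta v)\ge0$. Using this for both $\eta$ and $-\eta$, we obtain
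$$p_0\cdot(p_0\circ\Phi_\eta)\ge0\quad\text{everywhere}.$$

Since $p_0(\mathbf 0)p_0(\mathbf e)<0$, the polynomial $p_0$ has an irreducible real factor $q$ of odd multiplicity with $q(\mathbf 0)q(\mathbf e)<0$. An irreducible polynomial that changes sign generates the ideal of its real zero set [17, Theorem 4.5.1]. It therefore has a regular real zero at which any given polynomial coprime to it is nonzero. Consequently it occurs with even multiplicity in every nonzero nonnegative polynomial. It follows that $q$ divides $p_0\circ\Phi_\eta$ for every $\eta$.

Thus every $q\circ\Phi_\eta$ divides $p_0$, and the orbit of the line $\mathbb Rq$ is finite. A real vector space has no proper subgroup of finite index, so $q\circ\Phi_\eta=\chi(\eta)\,q$. Here $\chi$ is a polynomial with $\chi(\eta)\chi(-\eta)=1$ and $\chi(0)=1$, so $\chi=1$. Hence $q\in J\otimes\mathbb R$. Apply the Claim and Lemma 5(a).

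**Part (b).** Use $\Sigma_n'$. In (4), only the equation for $z_0$ depends on $n$. Let $g_n$ be its right-hand side, and let $N^\circ$ be the fixed vector field formed by the other equations.

For $q$ independent of $z_0$, we have $N^\circ q=g_n$ exactly when $z_0-q$ is a first integral of $N$. If $n\in W$, Lemma 5(b) and Proposition 7 supply such a $q$. Conversely, such a first integral separates $\mathbf 0$ from $\mathbf e$. Setting $\lambda=\kappa=0$ and applying the Claim and Lemma 5(b) gives $n\in W$. ∎

## 6. Proof of Theorem 3

We couple a search for a Diophantine solution to an irrational rotation. A successful search stops the rotation, and a thin tube is then an invariant. An endless search winds the initial segment too often for any semialgebraic invariant.

### The search

We adapt Richardson's method [18]. By [15], choose an integer polynomial $Q$ such that $n\in W$ if and only if $Q(n,e)=0$ for some $e\in\mathbb Z^k$. Choose an integer polynomial $M(n,y)\ge1$ that bounds $\sum_i|\partial Q/\partial y_i|$ on the cube of radius $1$ about $y$. Put $K=4(1+|y|^2)M$. For $t\ge0$ define
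$$s=4\sin t,\qquad y_i=\frac{\sin (t^{i+1})}{\cos^2(t^{i+1})+1/(1+t)}\quad(1\le i\le k),$$
$$G=Q(n,y)^2+(s-3)^2+K(n,y)^2\Big(\sin^2s+\sum_i\sin^2(sy_i)\Big)-\frac14 .$$
Note that $G>0$ at $t=0$.

**Lemma 8.** *If $n\in W$, then $G<0$ at some time. If $n\notin W$, then $G>0$ at all times.*

*Proof.* Suppose $Q(n,e)=0$. By Weyl's equidistribution theorem, $(t,t^2,\dots,t^{k+1})$ modulo $2\pi$ enters every open subset of the torus at arbitrarily late times. The function $\sin/\cos^2$ takes every real value. So $(s,y)\to(\pi,e)$ along some sequence $t\to\infty$. Along it, $G\to(\pi-3)^2-\frac14<0$.

Conversely, suppose $G\le0$ at some time. Then $|Q|\le\frac12$ and $|s-3|\le\frac12$, and each sine in $G$ has absolute value at most $1/(2K)$. Since $\operatorname{dist}(\phi,\pi\mathbb Z)\le2|\sin\phi|$, we get $|s-\pi|\le1/K$ and $|sy_i-\pi e_i|\le1/K$ for some integers $e_i$. Hence
$$|y_i-e_i|\le\frac{1+|y_i|}{\pi K}\le\frac1{4M}.$$
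So $|Q(n,e)|\le\frac34$, and the integer $Q(n,e)$ is $0$. ∎

Let $\xi(t)$ be the vector consisting of:

- $n$, $t$ and $1/(1+t)$;
- the reciprocals of the denominators of the $y_i$;
- the sines and cosines of $t,t^2,\dots,t^{k+1}$, of $s$, and of the $sy_i$.

The derivative of each entry is a polynomial in the entries. So $\xi$ solves a fixed polynomial equation $\xi'=f(\xi)$, with a rational initial value computable from $n$. Moreover, $G$ is a fixed polynomial in $\xi$.

### The vector field

Add variables $\omega$ and $w\in\mathbb R^4$. Let $F$ be the vector field
$$\xi'=f(\xi),\qquad\omega'=0,\qquad w'=\omega\,(-w_2,\ w_1,\ -2w_4,\ w_3).$$
On the torus of points $w(\phi,\psi)=(\cos\phi,\sin\phi,\cos\psi,\sin\psi/\sqrt2)$, the flow is $\phi'=\omega$, $\psi'=\sqrt2\,\omega$.

The vector field of Theorem 3 is $G\cdot F$, and
$$I_n=\{\xi=\xi(0),\ 1\le\omega\le2,\ w=(1,0,1,0)\},\qquad B=\{w=(1,0,-1,0)\}.$$
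Every point of $\{G=0\}$ is an equilibrium of $GF$. So a solution of $GF$ that starts in $\{G>0\}$ stays there, and traces the orbit of $F$ up to the first zero of $G$.

Let $\gamma(t,\omega)$ be the solution of $F$ starting in $I_n$ with parameter $\omega$. Its $w$-component is $w(\omega t,\sqrt2\,\omega t)$. This never equals $w(0,\pi)$, because $\sqrt2$ is irrational. So $B$ is never reached.

### The case $n\in W$

We use a polynomial tube, as in [19]. Choose $t_1$ with $G(\xi(t_1))<0$, and put $\Pi=[0,t_1]\times[1,2]$. Choose $\eta>0$ such that the closed $\eta$-neighbourhood of $\gamma(\Pi)$ misses $B$, and $G<0$ within distance $\eta$ of $\gamma(\{t_1\}\times[1,2])$. Let $\Lambda$ be a Lipschitz constant for $F$ on a ball containing the first neighbourhood.

Choose an integer $m>(\Lambda+1)(1+t_1)$ and a rational $\varepsilon>0$ with $2\varepsilon(1+t_1)^m\le\eta$. By $C^1$ polynomial approximation, there is a polynomial map $q(t,\omega)$ with rational coefficients such that
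$$|q-\gamma|\le\varepsilon,\qquad|\partial_tq-F(q)|\le\varepsilon\qquad\text{on }\Pi.$$
Both $t$ and $\omega$ are coordinates of the state $Y$. Define the semialgebraic set
$$S=\{Y:\ (t,\omega)\in\Pi,\quad |Y-q(t,\omega)|\le\varepsilon(1+t)^m,\quad G>0\}.$$
It contains $I_n$ and misses $B$. Where $|Y-q|=\varepsilon(1+t)^m$, the derivative of $|Y-q|$ along $F$ is at most
$$(\Lambda+1)\,\varepsilon(1+t)^m<m\,\varepsilon(1+t)^{m-1}.$$
So no solution leaves through the side of the tube. No solution of $GF$ starting in $S$ reaches the end $t=t_1$, since $G<0$ there. Hence $S$ is invariant.

### The case $n\notin W$

Let $S\supseteq I_n$ be invariant and definable in an o-minimal expansion of the real field. This includes every semialgebraic invariant containing $I_n$. Since $G(\xi(t))>0$ for all $t$, solutions of $GF$ lying over the curve $\xi(t)$ trace entire forward orbits of $F$.

Consider the following definable family of subsets of an ellipse:
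$$C(\xi)=\{\,w(0,\psi)\ :\ (\xi,\omega,w(0,\psi))\in S\text{ for some }\omega\in[1,2]\,\}.$$
By invariance, $C(\xi(t))$ contains $w(0,2\pi\sqrt2\,j)$ for every integer $j$ with $t\le2\pi j\le2t$. These points are distinct, and their number tends to infinity with $t$.

The finite members of a definable family have bounded size [20, Chapter 3]. So for large $t$ the set $C(\xi(t))$ is infinite, and hence contains an arc. By density, this arc contains $w(0,\pi-2\pi\sqrt2\,j)$ for some integer $j\ge0$. The corresponding point of $S$ reaches $B$ after $j$ further turns of $\phi$. So $S$ meets $B$. ∎

## 7. What remains open

The dimensions here are fixed but large, since they depend on a universal Diophantine equation. Poincaré's planar problem is not affected.

Theorem 1 prescribes the cofactor, and Theorem 2(a) prescribes two points, which are equilibria. I have not settled whether the bare existence of a nonconstant polynomial or rational first integral is decidable, or whether the Zariski closure of a trajectory is computable.

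## References

1. A. Platzer, Y. K. Tan. Differential equation axiomatization: the impressive power of differential ghosts. LICS 2018. arXiv:1802.01226.
2. J. Liu, N. Zhan, H. Zhao. Computing semi-algebraic invariants for polynomial dynamical systems. EMSOFT 2011. arXiv:1102.0705.
3. G. Chèze. Computation of Darboux polynomials and rational first integrals with bounded degree in polynomial time. arXiv:1009.2876.
4. S. Almagor, E. Kelmendi, J. Ouaknine, J. Worrell. Invariants for continuous linear dynamical systems. ICALP 2020. arXiv:2004.11661.
5. E. Hrushovski, J. Ouaknine, A. Pouly, J. Worrell. On strongest algebraic program invariants. J. ACM 70 (2023).
6. D. Monniaux. The existence of polyhedral invariants is undecidable for linear systems. arXiv:2609.31146.
7. D. Graça, J. Buescu, M. Campagnolo. Boundedness of the domain of definition is undecidable for polynomial ODEs. Electron. Notes Theor. Comput. Sci. 202 (2008).
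8. M. Korda. Lyapunov stability of polynomial vector fields is undecidable. arXiv:2609.22058.
9. Shevchenko, Liu, Liu. Global asymptotic stability of homogeneous polynomial vector fields is undecidable. arXiv:2610.12434.
10. J. Denef, L. Lipshitz. Power series solutions of algebraic differential equations. Math. Ann. 267 (1984).
11. S. Abramov, M. Petkovšek. On polynomial solutions of linear partial differential and (q-)difference equations. CASC 2012.
12. H. Derksen, G. Kemper. Computing invariants of algebraic group actions in arbitrary characteristic. arXiv:0704.2594.
13. P. Roberts. An infinitely generated symbolic blow-up in a power series ring and a new counterexample to Hilbert's fourteenth problem. J. Algebra 132 (1990).
14. J. Becker. A counterexample to Artin approximation with respect to subrings. Math. Ann. 230 (1977).
15. Yu. Matiyasevich. *Hilbert's Tenth Problem*. MIT Press, 1993.
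16. H. Derksen. The kernel of a derivation. J. Pure Appl. Algebra 84 (1993).
17. J. Bochnak, M. Coste, M.-F. Roy. *Real Algebraic Geometry*. Springer, 1998.
18. D. Richardson. Some undecidable problems involving elementary functions of a real variable. J. Symbolic Logic 33 (1968).
19. A. Platzer, L. Qian. Axiomatization of compact initial value problems: open properties. J. ACM (2025).
20. L. van den Dries. *Tame Topology and O-minimal Structures*. Cambridge University Press, 1998.
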